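\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inf}{\operatorname{Inf}}

\title{A Short Proof of the Kalai--Lifshitz Theorem on Shapley Values and Threshold Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f\colon\{0,1\}^n\to\{0,1\}$ be monotone, and let $1/s$ be the length of its $\epsilon$-threshold interval. Kalai and Lifshitz proved that some set of at most $\epsilon^{-O(s)}$ variables contains, for every bias in the interval, a variable of influence at least $\epsilon^{O(s)}$. We give a short proof from first principles, with no Fourier analysis and no appeal to the hypercontractivity theorem. We also show that one variable serves for the whole interval, and we remove the $\log\log$ factor from their bound on Shapley values in terms of Banzhaf values.
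\end{abstract}

\section{Introduction}

\subsection{Boolean functions and threshold intervals}

Throughout, $f$ is a non-constant monotone function from $\Omega_n=\{0,1\}^n$ to $\{0,1\}$. Under the measure $\mu_p$ the coordinates are independent bits of mean $p$, and $\mu_p(f)$ is the expectation of $f$. This expectation increases strictly from $0$ to $1$, so it takes each value $\alpha\in(0,1)$ at a unique point $p_\alpha$. For $0<\epsilon<1/2$, the \emph{$\epsilon$-threshold interval} of $f$ is $[p_\epsilon,p_{1-\epsilon}]$.

\subsection{Influence, the Banzhaf value and the Shapley value}

Let $\partial_if(x)\in\{0,1\}$ be the increase in $f(x)$ when the $i$th coordinate is changed from $0$ to $1$. The \emph{influence} of the $i$th variable and its normalized version are
\[
I_i^p=\mu_p(\partial_if),\qquad \Inf_i^p=p(1-p)I_i^p .
\]
The \emph{Banzhaf value} is $b_i=I_i^{1/2}$. Russo's lemma \cite{Rus82} states that $\frac{d}{dp}\mu_p(f)=\sum_iI_i^p$.

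Start from the zero vector and switch the coordinates on in a uniformly random order. The \emph{Shapley value} $\psi_i$ \cite{Sha53} is the probability that $f$ changes from $0$ to $1$ when coordinate $i$ is switched on. We have
\begin{equation}\label{eq:owen}
\sum_i\psi_i=1,\qquad \psi_i=\int_0^1I_i^p\,dp .
\end{equation}
The first identity holds because $f$ changes exactly once. The second is Owen's formula \cite{Owe88}. To see it, order the coordinates by independent uniform labels in $[0,1]$ and condition on the label $p$ of coordinate $i$.

\subsection{Sharp thresholds and previous work}

Following the KKL theorem \cite{KKL88}, Talagrand \cite{Tal94} and Friedgut and Kalai \cite{FriKal96} obtained sharp thresholds for functions whose influences are small at every bias. A small Shapley value controls an influence only on average over $p$, and this leaves open the possibility that different variables are influential at different biases. Kalai \cite{Kal04} showed that small Shapley values nevertheless force a sharp threshold, and Kalai and Lifshitz \cite{KalLif25} found the optimal rate.

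Their proof expands $f$ in two biased Fourier bases, diagonalizes the one sided noise operator of \cite{Lif20}, truncates the degree, and bounds each level using the biased hypercontractivity theorem. The two halves of the threshold interval are then handled by dual lemmas, each at an auxiliary bias of small total influence.

\subsection{Main results}

We give a new proof of the main theorem of \cite{KalLif25}, with explicit constants and an explicit set of variables.

\begin{thm}\label{thm:main}
Let $0<\epsilon<1/2$ and $s=1/(p_{1-\epsilon}-p_\epsilon)$. The set $T=\{i:\psi_i\ge\epsilon^{52s}\}$ has size at most $\epsilon^{-52s}$, and for every $r\in[p_\epsilon,p_{1-\epsilon}]$ there is an $i\in T$ with
\[
I_i^r\ge\Inf_i^r>\epsilon^{27s}.
\]
\end{thm}

The theorem appears twice in \cite{KalLif25}, as Theorems 1.1 and 3.4. The exponents in the first statement are misprinted, so we follow the second, which is the one proved there. It has two consequences.

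\begin{thm}\label{thm:width}
If $\psi_i\le t<1$ for all $i$, then for all $0<\epsilon<1/2$,
\[
p_{1-\epsilon}-p_\epsilon\le 52\,\frac{\log(1/\epsilon)}{\log(1/t)}.
\]
\end{thm}

\begin{thm}\label{thm:banzhaf}
Let $0<\epsilon<1/2$ and $\epsilon\le\mu_{1/2}(f)\le1-\epsilon$. If $b_i\le t<1$ for all $i$, then, for an absolute constant $C$,
\[
\max_i\psi_i\le C\,\frac{\log(1/\epsilon)}{\log(1/t)}.
\]
\end{thm}

Theorem \ref{thm:width} is \cite[Theorem 1.2]{KalLif25}. Theorem \ref{thm:banzhaf} improves \cite[Theorem 1.3]{KalLif25}, where the numerator is $\max\{\log(1/\epsilon),\log\log(1/t)\}$. For fixed $\epsilon$ it matches the second example in Section 1.6 of that paper. A further argument shows that a single variable can replace the set $T$.

\begin{thm}\label{thm:single}
With $\epsilon$ and $s$ as in Theorem \ref{thm:main}, there is an $i$ such that $\Inf_i^r\ge\epsilon^{36s}$ for all $r\in[p_\epsilon,p_{1-\epsilon}]$.
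\end{thm}

\subsection{The method and its sources}

The proof of Theorem \ref{thm:main} consists of Section \ref{sec:prelim} and Section \ref{sec:main}, and it uses nothing beyond \eqref{eq:owen}, Cauchy--Schwarz, H\"older and convexity. We show that for all $p<q$,
\[
p(1-q)\sum_iI_i^pI_i^q\ \ge\ \bigl(\mu_p(f)(1-\mu_q(f))\bigr)^{3/(q-p)}.
\]
This inequality involves no total influence and applies equally at either bias. Integrating out one of the two biases then gives the theorem.

The idea of studying the covariance of $f$ under the monotone coupling of $\mu_p$ and $\mu_q$ is taken from \cite{Lif20,KalLif25}. The combination of martingale differences, a hypercontractive estimate and H\"older's inequality comes from van Handel's proof, recorded in \cite{Ros20}, of the quantitative noise sensitivity theorem \cite{BKS99,KelKin13}. Falik and Samorodnitsky \cite{FalSam07} had used martingale differences to prove the KKL theorem. Sums of products of influences go back to Talagrand \cite{Tal96}, and a noise sensitivity bound for two functions under a single measure was proved by Ahlberg, Hillairet and Toropova \cite{AHT26}.

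Lemma \ref{lem:noise} is a hypercontractive estimate for the monotone coupling itself. Estimates of this kind for pairs of correlated variables go back to \cite{AhlGac76}, and the induction on $n$ is standard \cite{Odo14}. What matters here is that the exponent depends only on $q-p$, even near $0$ and $1$, and that a direct computation on one bit proves it.

\section{Preliminaries}\label{sec:prelim}

\subsection{One sided noise}

Let $0<p\le q<1$, and let $\xi_1,\dots,\xi_n$ be independent and uniform in $[0,1]$. The \emph{monotone coupling} of $x\sim\mu_p$ and $y\sim\mu_q$ is given by $x_i=1_{\{\xi_i\le p\}}$ and $y_i=1_{\{\xi_i\le q\}}$. Thus $x\le y$ and $\Cov(x_i,y_i)=p(1-q)$. In norms and expectations below, a function of $x$ or of $y$ is regarded as a random variable.

\begin{lem}\label{lem:noise}
Let $p<q$ and $\theta=(q-p)/3$. For all nonnegative functions $u=u(x)$ and $v=v(y)$,
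\[
\E[uv]\le\bigl(\|u\|_1\|v\|_1\bigr)^{\theta}\bigl(\|u\|_2\|v\|_2\bigr)^{1-\theta}.
\]
\end{lem}

\begin{proof}
Put $\alpha=2/(1+\theta)$. H\"older's inequality gives $\|u\|_\alpha\le\|u\|_1^\theta\|u\|_2^{1-\theta}$, so it suffices to show that
\begin{equation}\label{eq:alpha}
\E[uv]\le\|u\|_\alpha\|v\|_\alpha .
\end{equation}

Let $n=1$. Write $u=g^{1+\theta}$ and $v=h^{1+\theta}$, and normalize so that $\E g^2=\E h^2=1$. We need $\E(gh)^{1+\theta}\le1$. Set
\[
c=p(1-q),\qquad d=q(1-p),\qquad D=|g(1)-g(0)|\,|h(1)-h(0)| ,
\]
and note that $d-c=3\theta$. Functions of one bit are affine, so $|\Cov(g,h)|=cD$ and $\sqrt{\Var g\,\Var h}=\sqrt{cd}\,D$. By Cauchy--Schwarz in $\mathbb R^2$ we have $\E g\,\E h+\sqrt{\Var g\,\Var h}\le1$. Hence, with $K=\sqrt{c/d}\,D$,
\[
\E[gh]\le1-(\sqrt{cd}-c)D=1-\frac{\sqrt c\,(d-c)}{\sqrt c+\sqrt d}\,D\le1-\tfrac32\theta K .
\]
Cauchy--Schwarz also gives $g(0)+g(1)\le1/\sqrt{p(1-p)}$ and $h(0)+h(1)\le1/\sqrt{q(1-q)}$, so
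\[
\E[g^2h^2]=1+\Cov(g^2,h^2)\le1+cD\,\bigl(g(0)+g(1)\bigr)\bigl(h(0)+h(1)\bigr)\le1+K .
\]
Since $z^{1+\theta}\le(1-\theta)z+\theta z^2$ for $z\ge0$, and $\theta\le1/3$, we obtain
\[
\E(gh)^{1+\theta}\le1-\tfrac32(1-\theta)\theta K+\theta K\le1 .
\]

For $n>1$, let $\tilde u(x_n)$ and $\tilde v(y_n)$ be the $\alpha$-norms of $u$ and $v$ in the first $n-1$ coordinates. Conditioning on $(x_n,y_n)$ and applying induction, and then the case $n=1$, gives
$\E[uv]\le\E[\tilde u\tilde v]\le\|\tilde u\|_\alpha\|\tilde v\|_\alpha=\|u\|_\alpha\|v\|_\alpha$.
\end{proof}

\subsection{A formula for the covariance}

Define
\[
u_i^p(x)=\E_{\mu_p}[\partial_if\mid x_1,\dots,x_{i-1}] .
\]
This function is nonnegative, and its mean under $\mu_p$ is $I_i^p$.

\begin{lem}\label{lem:cov}
Under the monotone coupling,
\begin{equation}\label{eq:cov}
\Cov\bigl(f(x),f(y)\bigr)=p(1-q)\sum_i\E\bigl[u_i^p(x)\,u_i^q(y)\bigr].
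\end{equation}
In particular, with norms taken under $\mu_p$,
\begin{equation}\label{eq:var}
p(1-p)\sum_i(I_i^p)^2\le p(1-p)\sum_i\|u_i^p\|_2^2=\Var f(x)\le\tfrac14 .
\end{equation}
\end{lem}

\begin{proof}
Revealing $x_i$ after $x_1,\dots,x_{i-1}$ changes the conditional expectation of $f(x)$ by $(x_i-p)u_i^p(x)$. Therefore
\[
f(x)-\mu_p(f)=\sum_i(x_i-p)\,u_i^p(x),\qquad f(y)-\mu_q(f)=\sum_j(y_j-q)\,u_j^q(y).
\]
Multiply and take expectations. A term with $i\ne j$ vanishes, because the centered bit with the larger index is independent of the other three factors. The terms with $i=j$ give \eqref{eq:cov}. Taking $q=p$ and using $\|u_i^p\|_1\le\|u_i^p\|_2$ gives \eqref{eq:var}.
\end{proof}

\section{Proof of results}

\subsection{The main theorem}\label{sec:main}

\begin{lem}\label{lem:key}
Let $0<p<q<1$ and $\theta=(q-p)/3$. Then
\[
\mu_p(f)\bigl(1-\mu_q(f)\bigr)\le\Bigl(p(1-q)\sum_iI_i^pI_i^q\Bigr)^{\theta}.
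\]
\end{lem}

\begin{proof}
Under the monotone coupling $f(x)f(y)=f(x)$, so the left side equals $\Cov(f(x),f(y))$. Put $c=p(1-q)$. By \eqref{eq:cov}, Lemma \ref{lem:noise} and H\"older's inequality, this covariance is
\begin{equation}\label{eq:holder}
\begin{split}
c\sum_i\E[u_i^pu_i^q]&\le\sum_i\bigl(c\,I_i^pI_i^q\bigr)^\theta\bigl(c\,\|u_i^p\|_2\|u_i^q\|_2\bigr)^{1-\theta}\\
&\le\Bigl(c\sum_iI_i^pI_i^q\Bigr)^\theta\Bigl(c\sum_i\|u_i^p\|_2\|u_i^q\|_2\Bigr)^{1-\theta}.
\end{split}
\end{equation}
Since $c\le\sqrt{p(1-p)q(1-q)}$, Cauchy--Schwarz and \eqref{eq:var} show that the last factor is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $J=[p_\epsilon,p_{1-\epsilon}]$ and fix $r\in J$. For $z\in J$ with $|z-r|\ge1/(4s)$, apply Lemma \ref{lem:key} with $\{p,q\}=\{r,z\}$. Its left side is at least $\epsilon^2$, we have $\theta\ge1/(12s)$, and $p(1-q)\le r(1-r)$ whichever of $r,z$ is larger. Thus
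\[
\sum_iI_i^z\,\Inf_i^r\ge\epsilon^{24s}.
\]
These $z$ form a set of measure at least $1/(2s)\ge4^{-s}\ge\epsilon^{2s}$. Integrating over them and using \eqref{eq:owen}, we get
\[
\sum_i\psi_i\,\Inf_i^r\ge\delta,\qquad\text{where }\delta=\epsilon^{26s}.
\]
Now $T=\{i:\psi_i\ge\delta^2\}$. As $\sum_i\psi_i=1$, we have $|T|\le\delta^{-2}$ and $\sum_{i\notin T}\psi_i^2\le\delta^2$. Also $\sum_i(\Inf_i^r)^2\le1/16$ by \eqref{eq:var}. By Cauchy--Schwarz, the indices outside $T$ contribute at most $\delta/4$ to the last display. Hence some $i\in T$ has $\Inf_i^r\ge3\delta/4>\epsilon^{27s}$.
\end{proof}

\subsection{Shapley values and Banzhaf values}

\begin{proof}[Proof of Theorem \ref{thm:width}]
The set $T$ in Theorem \ref{thm:main} is nonempty, so $t\ge\epsilon^{52s}$. Take logarithms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:banzhaf}]
Let $L=\log(1/t)$, with natural logarithms. For $0<\eta\le\epsilon$ the $\eta$-threshold interval contains $1/2$, so Theorem \ref{thm:main} at $r=1/2$ gives
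\[
p_{1-\eta}-p_\eta\le27\log(1/\eta)/L .
\]
Taking $\eta=\epsilon$, we see that $[p_\epsilon,p_{1-\epsilon}]$ contributes at most $27\log(1/\epsilon)/L$ to the integral for $\psi_i$ in \eqref{eq:owen}. Taking $\eta=\mu_p(f)$ for $0<p\le p_\epsilon$, we get
\[
\mu_p(f)\le e^{-(1/2-p)L/27}.
\]
Put $a=\min(p_\epsilon,1/4)$. We use Russo's lemma on $[0,a]$, and the bound $pI_i^p\le\mu_p(f)$ on $[a,p_\epsilon]$. The latter holds because $x_i=1$ and $\partial_if(x)=1$ imply $f(x)=1$. This gives
\[
\int_0^{p_\epsilon}I_i^p\,dp\le\mu_a(f)+4\int_a^{p_\epsilon}\mu_p(f)\,dp\le e^{-L/108}+\frac{108}{L}\le\frac{216}{L}.
\]
Applied to $1-f(1-x_1,\dots,1-x_n)$, the same argument bounds the integral over $[p_{1-\epsilon},1]$. Hence $\psi_i\le(27\log(1/\epsilon)+432)/L$.
\end{proof}

\subsection{A single variable}

The idea is to raise the bias from $p_\epsilon$ to $p_{1-\epsilon}$ and to resample each important variable at the moment when its influence is smallest.

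\begin{proof}[Proof of Theorem \ref{thm:single}]
For $a\le b$ and $S\subseteq[n]$, define the \emph{$S$-coupling} of $x\sim\mu_a$ and $y\sim\mu_b$ like the monotone coupling, except that the labels $\xi_i$ with $i\in S$ are resampled after $x$ is read and before $y$ is read. Let $d_S(a,b)$ be the probability that $f(x)=1$ and $f(y)=0$. Then
\[
d_\emptyset(a,b)=0,\qquad d_{\{i\}}(r,r)=\Inf_i^r,\qquad d_{[n]}(p_\epsilon,p_{1-\epsilon})=\epsilon^2 .
\]
Performing two such steps in succession, a union bound gives
\begin{equation}\label{eq:triangle}
d_{S\cup S'}(a,c)\le d_S(a,b)+d_{S'}(b,c)\qquad(a\le b\le c).
\end{equation}
Let $r_i$ minimize $\Inf_i^r$ over $r\in J=[p_\epsilon,p_{1-\epsilon}]$. Iterating \eqref{eq:triangle} in increasing order of the $r_i$, we get
\begin{equation}\label{eq:cost}
d_S(a,b)\le\sum_{i\in S}\Inf_i^{r_i}\qquad\text{if $r_i\in[a,b]$ for all $i\in S$.}
\end{equation}

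By Russo's lemma there are $a$ in the first third of $J$ and $b$ in its last third with $\sum_iI_i^a\le3s$ and $\sum_iI_i^b\le3s$. Let $R=\{i:I_i^a\ge\epsilon^{27s}/(3s)\}$. Then
\[
|R|\le9s^2\epsilon^{-27s},\qquad\sum_{i\notin R}I_i^aI_i^b\le\epsilon^{27s}.
\]
Renumber the variables so that those in $R$ come first. Split $R$ into $R_1,R_2,R_3$ according to whether $r_i<a$, $a\le r_i\le b$, or $r_i>b$.

Lemma \ref{lem:noise} holds for every $S$-coupling, because for an independent pair of bits \eqref{eq:alpha} follows from $\|\cdot\|_1\le\|\cdot\|_\alpha$. Formula \eqref{eq:cov} holds too, with the same proof, once the terms with $i\in S$ are omitted. Thus
\[
d_S(a,b)=\mu_a(f)\bigl(1-\mu_b(f)\bigr)-a(1-b)\sum_{i\notin S}\E[u_i^a(x)u_i^b(y)] .
\]
Compare $S=R_2$ with $S=R_2\cup R^c$. The terms with $i\in R$ agree, since they involve only coordinates in $R$. We bound the remaining terms as in \eqref{eq:holder}, under the $R_2$-coupling and with $\theta=(b-a)/3\ge1/(9s)$, and obtain
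\[
d_{R_2\cup R^c}(a,b)-d_{R_2}(a,b)\le\Bigl(\sum_{i\notin R}I_i^aI_i^b\Bigr)^\theta\le\epsilon^3 .
\]
Together with \eqref{eq:triangle} and \eqref{eq:cost}, this yields
\[
\epsilon^2\le d_{R_1}(p_\epsilon,a)+d_{R_2\cup R^c}(a,b)+d_{R_3}(b,p_{1-\epsilon})\le\epsilon^3+\sum_{i\in R}\Inf_i^{r_i}.
\]
So some $i\in R$ has $\Inf_i^{r_i}\ge\epsilon^{27s+2}/(18s^2)\ge\epsilon^{36s}$, where we used $\epsilon<1/2$ and $1\le s\le2^s$. By the choice of $r_i$, the same bound holds throughout $J$.
\end{proof}

\end{document}
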